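\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\CM}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{\|#1\|_{\mathrm{TV}}}
\newcommand{\one}{\mathbf 1}
\title{Sharp regularization of McKean--Vlasov equations\\ by an infinite-dimensional common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Marx proved that an infinite-dimensional common noise restores uniqueness for a McKean--Vlasov equation on the line if the Sobolev regularity $\eta$ of the drift in space and its H\"older regularity $\delta$ in the measure satisfy $\eta>\frac32(1-\delta)$. We show that this trade-off disappears for a rougher noise of the same family. Every $\delta>0$ is then admissible with $\eta=0$, for every initial law. For a regular initial law, a bounded drift with some decay at infinity may be merely measurable in both variables. For a noise of order $\alpha$ with $\alpha(1-\delta)<2$, we identify the threshold in this regular setting as $\eta=\alpha(1-\delta)-1$: well-posedness holds above it and fails below it.
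\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal P_2(\R)$ be the set of probability measures on $\R$ with a finite second moment. We consider the equation
\begin{equation}\label{mv}
dz_t=b(t,z_t,\mu_t)\,dt+W(dt,z_t)+d\beta_t,\qquad \mu_t=\mathcal L(z_t\mid\F_t),\qquad \mu_0\in\mathcal P_2(\R),
\end{equation}
on the time interval $[0,1]$; other horizons follow by scaling. The Brownian motion $\beta$ is the idiosyncratic noise, and $(\F_t)$ is generated by $W$ and $\mu$. The common noise $W$ is the centred Gaussian field with covariance $(t\wedge s)Q(x-y)$, where
\[
Q(x)=\int_\R f(k)^2\cos(kx)\,dk .
\]
The even function $f$ is \emph{of order} $\alpha>\frac12$, that is, bounded above and below by positive multiples of $\jb k^{-\alpha}$, where $\jb k=(1+k^2)^{1/2}$. With $q=Q(0)$ and $a=(1+q)/2$, the conditional law solves
\begin{equation}\label{fp}
d\mu_t=\big(a\mu_t''-(b(t,\cdot,\mu_t)\mu_t)'\big)\,dt-(\mu_t\,dW_t)' .
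\end{equation}
Our aim is to determine how irregular $b$ may be for these equations to be weakly well posed.

\subsection{Earlier results on restoration of uniqueness}

With a finite-dimensional noise, uniqueness is known for bounded drifts that are Lipschitz in $\mu$ for the total variation norm. See Jourdain \cite{Jou}, Mishura--Veretennikov \cite{MV} and Lacker \cite{Lac}, and Hammersley--\v Si\v ska--Szpruch \cite{HSS} in the presence of a common noise. Cardaliaguet and Jourdain \cite{CJ} recently treated measurable drifts that depend on $\mu$ only through its mean. They ask for other structures under which a common noise regularizes.

Equation \eqref{mv} was introduced by Marx \cite{M1}. He considers drifts of a class $(H^\eta,\mathcal C^\delta)$, with $\eta$ derivatives in $x$ and $\delta$-H\"older in $\mu$, and proves well-posedness when $\alpha>\frac32$ and $\eta\ge\alpha(1-\delta)$. This gives the condition $\eta>\frac32(1-\delta)$, which to our knowledge has not been improved. His proof splits $b$ into a Lipschitz part and a part that Girsanov's theorem removes. Galeati and Luo \cite{GL} apply Girsanov's theorem to rough transport noises in fluid dynamics. In both works, the removed drift has to lie in the Cameron--Martin space of the noise.

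\subsection{Gradient estimates on the Wasserstein space}

For additive noise, one can leave the Cameron--Martin space by perturbing the Ornstein--Uhlenbeck semigroup; see Priola \cite{Pri} and Bertacco--Orrieri--Scarpa \cite{BOS}. This requires a gradient estimate with an integrable singularity in time. For a model close to \eqref{mv}, Marx \cite{M2} obtained an estimate with a non-integrable singularity. Delarue--Hammersley \cite{DH} and von Renesse--Wang--Wei\ss{} \cite{RWW} prove smoothing for different diffusions, built from reflected stochastic heat equations.

We prove an integrable estimate for \eqref{fp} itself, by steering the linearized equation to zero. Controlling the low modes and leaving the others to the dissipation is an idea used by Hairer--Mattingly \cite{HM}, and for weak uniqueness it is close to the generalized couplings of \cite{KS,Han}. Letting the number of controlled modes go to infinity goes back to Lebeau--Robbiano \cite{LR}.

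\subsection{Main results}

We call \eqref{mv} \emph{well posed} if it has a weak solution (Definition \ref{def}) and the law of $(z,\mu,W,\beta)$ is unique. The drift $b$ is always bounded and Borel. We write $b(t,\mu)$ for the function $b(t,\cdot,\mu)$.

\subsubsection{A rough noise removes the trade-off}

\begin{theo}\label{T1}
Let $\frac12<\alpha<1$, $\delta\in(0,1]$ and $\mu_0\in\mathcal P_2(\R)$. Then \eqref{mv} is well posed under either of the following assumptions.
\begin{enumerate}
\item[(i)] $\|b(t,\mu)\|_{L^2}\le C$ and $\|b(t,\mu)-b(t,\nu)\|_{L^2}\le C\tv{\mu-\nu}^\delta$.
\item[(ii)] $\mu_0$ has moments of all orders and $|b(t,x,\mu)-b(t,x,\nu)|\le C\tv{\mu-\nu}^\delta$.
\end{enumerate}
\end{theo}

By Plancherel's formula, (i) contains every class $(H^\eta,\mathcal C^\delta)$ of \cite{M1} with $\delta>0$, with no relation between $\eta$ and $\delta$. Case (ii) replaces the Lipschitz condition of \cite{Jou,MV,Lac,HSS} by an arbitrary H\"older condition.

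\subsubsection{The optimal trade-off for a given noise}

We say that $b$ is \emph{of class} $(\eta,\delta)$ if, for some $\kappa>0$ and with $\|g\|_Y=\|\jb x^{2\kappa}g\|_{H^\eta}$,
\[
\|b(t,\mu)\|_Y\le C,\qquad \|b(t,\mu)-b(t,\nu)\|_Y\le C\tv{\mu-\nu}^\delta .
\]
For $\delta=0$ no continuity in $\mu$ is required.

\begin{theo}\label{T2}
Let $\alpha>\frac12$ and $\eta,\delta\in[0,1]$ satisfy
\[
\eta>\alpha(1-\delta)-1 .
\]
Let $\mu_0=e^{-V}dx\in\mathcal P_2(\R)$ with $V$ Lipschitz. Then \eqref{mv} is well posed for every $b$ of class $(\eta,\delta)$.
\end{theo}

In particular, \emph{for $\alpha<1$ every Borel drift with $|b(t,x,\mu)|\le C\jb x^{-1}$ is admissible}. For the noises of \cite{M1}, with $\alpha$ close to $\frac32$, the condition $\eta>\frac32(1-\delta)$ becomes $\eta>\frac32(1-\delta)-1$. The reason for the gain is that frequency $k$ of the drift acts on $\mu_t$ only during the last $k^{-2}$ units of time. The gain cannot be larger.

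\begin{theo}\label{T3}
Let $\delta\in[0,1)$ and $0\le\eta<\alpha(1-\delta)-1$, and let $\mu_0=dx/(\pi\cosh x)$. There is a time-dependent drift of class $(\eta,\delta)$ for which \eqref{mv} has two weak solutions with mutually singular laws.
\end{theo}

Thus bounded measurable drifts are regularized for $\alpha<1$ and not for $\alpha>1$. When $\delta=0$, some decay in $x$ is necessary (Remark \ref{decay}).

Theorem \ref{T2} asks more of $\mu_0$, and of $b$ at infinity, than \cite{M1} does; Theorem \ref{T1}(i) does not. We leave open Theorem \ref{T2} for arbitrary $\mu_0$, the critical line, and well-posedness down to the threshold when $\alpha(1-\delta)\ge2$.

\paragraph{Organisation of the paper.} Section \ref{S2} studies the linear equation. Section \ref{S3} contains the gradient estimate and a criterion for uniqueness. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

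\paragraph{Notations.} The Cameron--Martin space $\CM$ of $W$ is $H^\alpha(\R)$ with an equivalent norm. We write $W=\sum_je_jW^j$ in an orthonormal basis of $\CM$. With $\theta_*=\min(1,\alpha-\frac12)$,
\begin{equation}\label{ej}
\sum_je_j(x)^2=q,\qquad \sum_j|e_j(x)-e_j(y)|^2\le C_\theta|x-y|^{2\theta}\quad(0<\theta<\theta_*).
\end{equation}
Measures are identified with their densities. The operator $\Pi_\lambda$ is convolution with a smooth compactly supported probability density at scale $\lambda$. The space $C^\vartheta$ consists of bounded functions that are $\vartheta$-H\"older in $x$ and $\vartheta/2$-H\"older in $t$; for $\vartheta=0$ it carries the supremum norm.

\section{The linear Fokker--Planck equation}\label{S2}

\subsection{The notion of solution}

Let $W$ be a Brownian motion for a filtration $(\F_t)$. A \emph{drift process} is a progressive field $B_t(x)$ with $|B|\le M$. In terms of the distribution function $F_t$ of $\mu_t$, the linear version of \eqref{fp} reads
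\begin{equation}\label{lin}
dF=(aF''-BF')\,dt-F'\,dW .
\end{equation}

\begin{defin}\label{def}
A \emph{particle} with drift $B$ is a solution $(z,\beta)$ of $dz_t=B_t(z_t)dt+W(dt,z_t)+d\beta_t$, adapted to a filtration $\G_t\supset\F_t$, such that:
\begin{itemize}
\item[-] $z_0$ has law $\mu_0$ and is independent of $\F_1$;
\item[-] $\G_t$ and $\F_1$ are conditionally independent given $\F_t$;
\item[-] $\beta$ is a Brownian motion for $(\G_t\vee\F_1)$.
\end{itemize}
Let $\P^0=\P(\cdot\mid\F_1)$. A \emph{weak solution} of \eqref{mv} is a weakly continuous process $\mu$ and a particle with drift $b(t,\mu_t)$, for the filtration generated by $(W,\mu)$, such that $\mu_t=\P^0(z_t\in\cdot)$.
\end{defin}

These are compatibility conditions of the kind used in \cite{HSS}.

A \emph{weight of scale} $\ell\in(0,1]$ is a function $w$ with $\inf w(x)e^{|x|}>0$ and $|w'|\le C_0w/\ell$. We set $\|G\|_w^2=\int G^2w$ and $w_0=e^{-|x|}$. Since $2a-q=1$, the equation $dG=(aG''-BG'+S)dt-(G'+Z)dW$ is coercive. It is therefore uniquely solvable in the variational sense \cite{KR}, and
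\begin{equation}\label{energy}
d\|G\|_w^2+\tfrac12\|G'\|_w^2dt\le\big(C\ell^{-2}\|G\|_w^2+C\|Z\|_w^2+2\jb{S,G}_w\big)dt+d(\text{local martingale}).
\end{equation}
Let $\|\cdot\|_{-1}$ be the norm dual to $\|G\|_{w_0}+\|G'\|_{w_0}$. In dimension one it is dominated by the total variation norm. If $G_0=0$ and $Z=0$, then \eqref{energy} and the inequalities of Lenglart and Burkholder--Davis--Gundy give
\begin{equation}\label{apriori}
\begin{gathered}
\E\sup_t\|G_t\|_{w_0}\le C\,\E\Big(\int\|S\|_{-1}^2dt\Big)^{1/2},\\
\E\sup_t\|G_t\|^2_{w_0}+\E\int\|G'\|_{w_0}^2dt\le C\,\E\Big(\int\|S\|_{w_0}dt\Big)^2 .
\end{gathered}
\end{equation}

\begin{lemme}\label{L1}
Let $B$ be a drift process.
\begin{enumerate}
\item[(i)] From any $\F_0$-measurable initial law, \eqref{lin} has a unique continuous measure-valued solution. It is the variational solution, and $\E\int_0^1\|\mu_t\|_{w_0}^2dt\le C$.
\item[(ii)] If $\mu_0$ is deterministic, a particle exists on an extension of the probability space. Every particle satisfies $\P^0(z_t\in\cdot)=\mu_t$.
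\item[(iii)] If $\tilde\mu$ solves \eqref{lin} with drift $\tilde B$ and the same deterministic initial law, then
\[\sup_t\tv{\mu_t-\tilde\mu_t}^2\le\int_0^1\jb{\mu_t,|B_t-\tilde B_t|^2}\,dt .\]
\end{enumerate}
\end{lemme}

\begin{proof}
For a positive measure $\mu$ we have $\sum_j(\Pi_\lambda(\mu e_j))^2\le q(\Pi_\lambda\mu)^2$ and $|\Pi_\lambda(B\mu)|\le M\Pi_\lambda\mu$. It\^o's formula for $\|\Pi_\lambda F\|_{w_0}^2$ thus bounds $\E\int\|\Pi_\lambda\mu_t\|^2_{w_0}dt$ uniformly in $\lambda$. Every measure-valued solution is therefore variational, hence unique.

For $B=0$, the particle equation has bounded continuous $\ell^2$-valued coefficients, so it has a weak solution. Sampling $(z,\beta)$ from its conditional law given $W$, as in the Yamada--Watanabe construction, gives a particle on our space. The change of measure by the stochastic exponential of $\int B_t(z_t)d\beta_t$ adds the drift. This exponential is a $(\G_t)$-adapted $\P^0$-martingale, so the law on $\F_1$ and the compatibility conditions are preserved.

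Taking the $\P^0$-expectation in It\^o's formula shows that $\P^0(z_t\in\cdot)$ solves \eqref{lin}. Random initial laws follow by approximation with simple ones. Finally, as in \cite{Lac}, (iii) is Pinsker's inequality for the same change of measure under $\P^0$.
\end{proof}

\begin{coro}\label{red}
If \eqref{fp} has a weak solution and the law of $\mu$ is unique, then \eqref{mv} is well posed.
\end{coro}

\begin{proof}
Existence follows from Lemma \ref{L1}(ii). For variational equations with measurable coefficients and deterministic initial data, uniqueness in law implies uniqueness of the joint law with the noise \cite{Reh}. Hence the law of $(\mu,W)$ is unique. For bounded $g\ge0$, the measure $\E^0[g(z_{t_1},\dots,z_{t_k})\delta_{z_t}]$ solves \eqref{lin} for $t\ge t_k$. By induction on $k$, this determines the $\P^0$-law of $z$. The process $\beta$ is then given by the equation.
\end{proof}

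Girsanov's theorem now gives well-posedness for every $\mu_0$ when $b$ is bounded in $H^\alpha$. So for $\delta=0$ and arbitrary $\mu_0$, the condition $\eta>\frac32$ of \cite{M1} already relaxes to $\eta>\frac12$.

\subsection{Bounds for a regular initial law}

We use the following case of Krylov's theory \cite[Theorems 5.1 and 7.2]{Kry}, which applies thanks to \eqref{ej}. Let $p\ge2$ and $0<|\vartheta|<\theta_*$, and consider
\[
du=(au''+A_1u'+A_0u+S)\,dt-(u'+A_2u+Z)\,dW .
\]
Here $A_2$ is deterministic and smooth, and it is bounded together with its derivatives. The coefficients $A_0,A_1$ are bounded and progressive if $\vartheta>0$, and are of the same kind as $A_2$ if $\vartheta<0$. Then there is a unique solution with
\begin{equation}\label{kry}
\E\int_0^1\|u\|^p_{H^{1+\vartheta}_p}dt\le C\|u_0\|^p_{H_p^{1+\vartheta-2/p}}+C\,\E\int_0^1\big(\|S\|^p_{H_p^{\vartheta-1}}+\|(Ze_j)_j\|^p_{H^\vartheta_p(\ell^2)}\big)dt .
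\end{equation}
If $0<\vartheta'<\vartheta$ and $p$ is large, the right-hand side also bounds $\E(\|u\|_{C^{\vartheta'}}+\|u'\|_{C^{\vartheta'}})^p$, up to a constant.

\begin{lemme}\label{L2}
Let $\mu$ solve \eqref{lin} from $e^{-V}$, with $V$ Lipschitz. For $\kappa>0$ and $0\le\vartheta<\theta_*$, the variables
\[
\|\jb x^{-\kappa}e^V\mu\|_{C^\vartheta}\qquad\text{and}\qquad\sup_{t,x}\ \jb x^{-\kappa}e^{-V(x)}/\mu_t(x)
\]
have moments of all orders. The bounds depend on $B$ only through $M$, and on $V$ only through its Lipschitz constant.
\end{lemme}

\begin{proof}
Take a smooth $\omega\asymp\jb x^\kappa e^{-V}$ with $|\omega^{(j)}|\le C_j\omega$. Then $u=(F-F_0)/\omega$ solves an equation of the above form, with $u_0=0$, $S=(a\mu_0'-B\mu_0)/\omega\in L^p$ and $Z=\mu_0/\omega\in W^{1,p}$ for $p>1/\kappa$. It is Krylov's solution, by uniqueness in $L^2(w_0)$. Since $\mu/\omega=u'+u\omega'/\omega+\mu_0/\omega$, the first bound follows.

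For the second bound we adapt an argument of Mueller \cite{Mue}. Fix $x_0$ and $n\ge2$. Let $J_i$ be the closed interval of centre $x_0$ and radius $n+1-i$, and let $m=\min_{J_0}\mu_0\ge e^{-V(x_0)-Cn}$. Set $\sigma_0=0$ and
\[
\sigma_{i+1}=\inf\{t\ge\sigma_i:\ \min_{J_{i+1}}\mu_t\le m2^{-i-1}\}.
\]
Let $\nu$ solve the linear equation from time $\sigma_i$, starting from a smooth cut-off $\chi_i$ with $\one_{J_{i+1}}\le\chi_i\le\one_{J_i}$. By linearity and positivity, $\mu\ge m2^{-i}\nu$ after $\sigma_i$. Krylov's estimate, with $p$ large and $\omega=1$, gives
\[
\P(\sigma_{i+1}-\sigma_i\le h\mid\F_{\sigma_i})\le\P\Big(\sup_{r\le h}\|\nu_{\sigma_i+r}-\chi_i\|_\infty\ge\tfrac12\Bigm|\F_{\sigma_i}\Big)\le Cnh^4 .
\]
If $\sigma_n\le1$, at least $n/2$ of the increments are at most $2/n$. Hence $\P(\sigma_n\le1)\le2^n(Cn^{-3})^{n/2}$. Otherwise $\mu\ge m2^{-n}$ on $[0,1]\times J_n$. So the supremum of $e^{-V}/\mu$ over $[0,1]\times[x_0-1,x_0+1]$ has all moments, uniformly in $x_0$. We conclude by summing the $p$-th moments over $x_0\in\mathbb Z$ against $\jb{x_0}^{-\kappa p}$.
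\end{proof}

\subsection{A Harnack inequality for an arbitrary initial law}

\begin{lemme}\label{L3}
Let $\kappa>0$ be small and $n\ge1$. There is a constant $C$, depending only on $f,M,\kappa,n$, such that the following holds for every solution of \eqref{lin} with deterministic initial law and every $\tau\in(0,1)$. Outside an event of probability $C\tau^n$, the measures $\mu_t$, $t\ge2\tau$, have densities on $[-\tau^{-n},\tau^{-n}]$. In this region they satisfy $\mu_t(x)\le C\tau^{-1/2}$ and
\[
\mu_t(x)\le(1+C\tau^{\kappa/4})\,\mu_{t'}(x')+C\tau^n\qquad\text{if }\ |x-x'|+|t-t'|^{1/2}\le\tau^{1/2+\kappa}.
\]
\end{lemme}

\begin{proof}
Fix $\theta\in(0,\theta_*)$, let $\kappa\le\theta/100$, and assume that $\tau$ is small. A quantity is \emph{negligible} if it is $O(\tau^m)$ for every $m$. We write $X\approx X'$ if each is at most $1+C\tau^{\kappa/4}$ times the other, plus a negligible quantity. Let $g_r$ be the centred Gaussian density of variance $r$.

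\emph{Step 1: Gaussian convolutions.} For a probability measure $\nu$ and $r\in[\tau,3\tau]$,
\begin{equation}\label{gauss}
g_r*\nu(x)\approx g_{r'}*\nu(x')\qquad\text{if }|x-x'|\le C\tau^{1/2+\kappa/2},\ \ |r-r'|\le C\tau^{1+2\kappa}.
\end{equation}
Indeed, the mass farther than $\tau^{1/2-\kappa/4}$ from $x$ contributes negligibly. On the remaining mass, the logarithms of the two kernels differ by $O(\tau^{\kappa/4})$.

\emph{Step 2: one scale.} Let $z$ be a particle. Take $u\in\tau\mathbb N$ and $y\in\sqrt\tau\,\mathbb Z$ with $|y|\le3\tau^{-n}$, and put $\zeta_t=W_t(y)-W_u(y)$ for $u\le t\le u+3\tau$. On the event $\{|z_u-y|\le\tau^{1/2-\kappa/4}\}$, the supremum of
\[
|z_t-z_u-(\beta_t-\beta_u)-\zeta_t|
\]
is $O(\tau^{1/2+\theta/3})$ in every $L^p$, by \eqref{ej} and the Burkholder--Davis--Gundy inequality. On that event it is therefore at most $\tau^{1/2+\theta/4}$, except with negligible probability. Likewise, the increments of $z$, $\beta$ and $\zeta$ on $[u,u+3\tau]$ are at most $\frac14\tau^{1/2-\kappa/4}$, except with negligible probability.

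By Markov's inequality and a union bound, outside an event of negligible probability these exceptions have negligible $\P^0$-probability for all $(u,y)$. We may also assume that $|\zeta_t-\zeta_{t'}|\le\tau^{1/2+\kappa/2}$ whenever $|t-t'|\le100\tau^{1+2\kappa}$.

Let $l=\tau^{1/2+\theta/8}$ and $m_\tau(t,x)=\mu_t([x-l,x+l])/(2l)$. Under $\P^0$, the variable $z_u+\beta_t-\beta_u$ has density $g_{t-u}*\mu_u$. Enlarging or shrinking the interval by $\tau^{1/2+\theta/4}$ and using \eqref{gauss}, we obtain
\begin{equation}\label{one}
m_\tau(t,x)\approx g_{t-u}*\mu_u(x-\zeta_t)\qquad\text{for }\tau\le t-u\le3\tau,\ \ |x-y|\le2\sqrt\tau .
\end{equation}
In particular $m_\tau\le C\tau^{-1/2}$. By \eqref{gauss} again, for $t,t'\ge\tau$,
\begin{equation}\label{coarse}
m_\tau(t,x)\approx m_\tau(t',x')\qquad\text{if }|x-x'|+|t-t'|^{1/2}\le10\tau^{1/2+\kappa}.
\end{equation}

\emph{Step 3: iteration.} Let $\tau'=\tau^{1+4\kappa}$ and $t\ge2\tau$. Apply \eqref{one} at scale $\tau'$, with corresponding $u'$ and $\zeta'$. Since $l\le\tau'^{1/2+\kappa/2}$, \eqref{gauss} at scale $\tau'$ allows us to replace $\mu_{u'}$ by its moving average $m_\tau(u',\cdot)$. Since $\tau'^{1/2-\kappa/4}\le\tau^{1/2+\kappa}$, \eqref{coarse} then gives
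\[
m_{\tau'}(t,x)\approx\big(g_{t-u'}*m_\tau(u',\cdot)\big)(x-\zeta'_t)\approx m_\tau(t,x).
\]
Iterate along $\tau_{j+1}=\tau_j^{1+4\kappa}$. The errors and the exceptional probabilities are summable. Hence $m_{\tau_j}(t,\cdot)$ converges boundedly to a density of $\mu_t$, which satisfies $\mu_t(x)\approx m_\tau(t,x)$.
\end{proof}

\section{A criterion for uniqueness in law}\label{S3}

\subsection{Perturbation of a smooth equation}

A \emph{test function} is a function $\phi(\mu)$, with $|\phi|\le1$, that is a $C_b^2$ function of finitely many integrals $\jb{\mu,\varphi_k}$ with $\varphi_k\in C_c^\infty$. A \emph{reference drift} is a finite sum $c(s,x,\mu)=\sum_i\phi_i(s,\mu)\psi_i(x)$ with $|c|\le M$. Here the $\psi_i$ are bounded, and the $\phi_i$ are Borel in $s$ and are test functions with uniform bounds and a common family $(\varphi_k)$.

We regard $\phi$ and $c$ as functions of $F\in L^2(w_0)$. Since $\|(c(F)-c(\tilde F))\mu\|_{-1}\le C\|F-\tilde F\|_{w_0}$, equation \eqref{fp} with drift $c$ has a unique strong solution. We call it the \emph{reference solution} and denote its transition operators by $P_{s,t}$. Its linearization, with a control $h$, is
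\begin{equation}\label{ctl}
dG=\big(aG''-cG'-\mu\,Dc[G]-\mu h\big)\,dr-G'\,dW .
\end{equation}
The estimates \eqref{apriori} hold for this equation too. Let $J_{s,t}$ be its solution operator when $h=0$. For fixed $t$ and $\phi$, and the reference solution started from $\mu$ at time $s$, set
\[
D_s(\mu)[G]=-\E\big[D\phi(F_t)J_{s,t}G\big].
\]

\begin{lemme}\label{L4}
(i) If $\mu$ solves \eqref{lin} with drift process $B$, then for $u\le t$,
\[
\E[\phi(\mu_t)\mid\F_u]=P_{u,t}\phi(\mu_u)+\E\Big[\int_u^tD_s(\mu_s)\big[\mu_s(B_s-c(s,\mu_s))\big]ds\Bigm|\F_u\Big].
\]
(ii) If a progressive control $h$ steers \eqref{ctl} from $G_s$ to $G_t=0$, then
\[
|D_s(\mu)[G_s]|\le C\,\E\Big(\int_s^t\|h_r\|_\CM^2dr\Big)^{1/2},
\]
with a universal constant $C$.
\end{lemme}

\begin{proof}
Let $F$ be a reference solution on $[s,t]$. Let $\tilde F$ start from the same point and solve the same equation with an additional drift process $\rho$. The difference $G=\tilde F-F$ solves the linearized equation with source $-\tilde\mu\rho+S$, where $\|S\|_{-1}\le C\|G\|_{w_0}(\|G\|_{w_0}+\|G'\|_{w_0})$. By \eqref{apriori} and Taylor's formula for $\phi$,
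\begin{equation}\label{taylor}
\E[\phi(\tilde F_t)-\phi(F_t)]=-\E\int_s^tD\phi(F_t)J_{r,t}(\tilde\mu_r\rho_r)\,dr+O\Big(\E\Big(\int_s^t\|\tilde\mu_r\rho_r\|_{w_0}dr\Big)^2\Big).
\end{equation}

For (i), take a partition of $[u,t]$. For consecutive points $s<s'$, apply \eqref{taylor}, conditionally on $\F_u$, to the processes that switch from $B$ to $c$ at times $s$ and $s'$, and sum. By Lemma \ref{L1}(i), the total error is of the order of the mesh. The switched process and its linearization depend continuously on the switching time, so the formula follows.

For (ii), first let $h$ be bounded in $\CM$ and take $\rho=\eps h$. By Girsanov's theorem,
\[
\E\Big[\phi(\tilde F_t)\exp\Big(-\eps\int\jb{h,dW}_\CM-\tfrac{\eps^2}2\int\|h\|^2_\CM dr\Big)\Big]=\E\phi(F_t).
\]
Differentiating at $\eps=0$ gives Bismut's formula $\E[D\phi(F_t)K_t]=\E[\phi(F_t)\int\jb{h,dW}_\CM]$, where $K$ solves \eqref{ctl} from $0$. Since $\|\mu h\|_{-1}\le C\|h\|_\CM$, it extends by \eqref{apriori} to every $h$ for which the right-hand side of (ii) is finite. For the given control, $K_t=-J_{s,t}G_s$, and the Burkholder--Davis--Gundy inequality concludes.
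\end{proof}

\subsection{The gradient estimate}

\begin{prop}\label{grad}
Let $w$ be a weight of scale $\ell$ and $0<\tau\le\min(\ell^2,t-s)$. Along the reference solution started from $\mu$ at time $s$, put
\[
\Theta=1+\sup_{s\le r\le s+\tau}\big\|(\sqrt w\,\mu_r)^{-1}\big\|_\infty .
\]
\begin{enumerate}
\item[(a)] If $c=0$, then $|D_s(\mu)[G]|\le C(\E\Theta^2)^{1/2}\tau^{-(1+\alpha)/2}\|G\|_w$, where $C$ depends only on $f$ and $C_0$.
\item[(b)] Let $0\le\eta<\theta_*$, $w=\jb x^{2\kappa}e^{2V}$ and $\ell=1$. Put $\Gamma_r=1+\|\jb x^{-\kappa}e^V\mu\|_{C^\eta([s,r]\times\R)}$. Assume that $\|Dc[G]\|_Y\le C_1\tau^{-(1+\eta)/2}\|G'\|_w$ at all times in $[s,s+\tau]$. Then
\[
|D_s(\mu)[\mu g]|\le C\,\E\big[(\Theta+\Gamma_{s+\tau})^{2\alpha+4}\big]\,\tau^{-(1+\alpha-\eta)/2}\|g\|_Y ,
\]
where $C$ depends on $c$ only through $M$ and $C_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We shift time so that $s=0$, and write $\|\cdot\|$ for $\|\cdot\|_w$.

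\emph{Step 1: a feedback.} For $N\ge1/\ell$, let $I_j=[j/N,(j+1)/N]$, and let $\chi_j\ge0$ be a fixed bump function rescaled into $I_j$. For a function $U$, set
\[
\bar U_j=\frac{\int\chi_j\mu wU}{\int\chi_j\mu w},\qquad
\mathcal C_NU=c_1N^2\sum_j\frac{\int_{I_j}w}{\int\chi_j\mu w}\,\bar U_j\chi_j,\qquad
\Sigma=\sum_j\bar U_j^2\int_{I_j}w .
\]
Then $\jb{\mu\,\mathcal C_NU,U}_w=c_1N^2\Sigma$. The number $\bar U_j$ is a value of $U$ on $I_j$, and $w$ is constant on $I_j$ up to a bounded factor. Hence, whatever $\mu$ is,
\[
\|U\|^2\le2\Sigma+CN^{-2}\|U'\|^2,\qquad \Sigma\le C(\|U\|^2+N^{-2}\|U'\|^2).
\]
For $c_1$ small enough this gives
\begin{equation}\label{feed}
\begin{gathered}
2\jb{\mu\,\mathcal C_NU,U}_w\ge c_1N^2\|U\|^2-\tfrac1{16}\|U'\|^2,\\
\|\mathcal C_NU\|_\CM\le C\Theta N^{\alpha+1}(N\|U\|+\|U'\|).
\end{gathered}
\end{equation}

\emph{Step 2: the control.} We prove (b). For (a), take $c=0$, $g=\bar G=0$, $\Gamma=1$ and $U_0=G$ in what follows.

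Let $\lambda=\sqrt\tau$ and $\bar G=\Pi_\lambda\mu_0\cdot\Pi_\lambda g$. Since $\sqrt w\,\mu_r\le\Gamma_r\jb x^{2\kappa}$ and $0\le\eta<1$, the usual estimates for mollifiers give, for $r\le\tau$,
\begin{equation}\label{moll}
\|\mu_0g-\bar G\|+\|\mu_r\Pi_\lambda g-\bar G\|+\lambda\|\bar G'\|\le C\Gamma_r\lambda^\eta\|g\|_Y .
\end{equation}
Let $\chi(r)=(1-2r/\tau)_+$ and $N_r=A\Gamma_r(\tau-r)^{-1/2}$, with $A$ a large constant. Write $G=\chi\bar G+U$ with $G_0=\mu_0g$, and choose on $[0,\tau)$ the feedback control
\[
h=-\chi'\,\Pi_\lambda g-\Pi_{1/N}Dc[G]+\mathcal C_NU .
\]
Equation \eqref{ctl} becomes $dU=(aU''-cU'+S)dr-(U'+\chi\bar G')dW$, with
\[
S=\chi(a\bar G''-c\bar G')+\chi'(\mu\Pi_\lambda g-\bar G)-\mu(1-\Pi_{1/N})Dc[G]-\mu\,\mathcal C_NU .
\]
As $N^{1+\eta}\ge A\Gamma\tau^{-(1+\eta)/2}$, we have
\[
\|\mu(1-\Pi_{1/N})Dc[G]\|\le C\Gamma N^{-\eta}\tau^{-(1+\eta)/2}\|G'\|\le CA^{-1}N\|G'\|.
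\]
The equation for $U$ is linear and coercive, so it is solvable on $[0,\tau)$ after localizing $N$. Also $\ell^{-2}\le\tau^{-1}\le A^{-2}N^2$. For $A$ large, \eqref{energy}, \eqref{feed} and \eqref{moll} therefore yield
\[
d\|U\|^2+\big(\tfrac18\|U'\|^2+\tfrac{c_1}2N^2\|U\|^2\big)dr\le C\Gamma_r^2\tau^{\eta-1}\|g\|_Y^2\one_{r\le\tau/2}\,dr+d(\text{local martingale}).
\]
Assume also that $c_1A^2\ge4(\alpha+1)$. Multiplying by $(\tau-r)^{-\alpha-1}$ and integrating, we find
\begin{equation}\label{decayU}
\sup_{r<\tau}\frac{\E\|U_r\|^2}{(\tau-r)^{\alpha+1}}+\E\int_0^\tau\frac{\|U'\|^2+N^2\|U\|^2}{(\tau-r)^{\alpha+1}}\,dr
\le\frac{C\big(\|U_0\|^2+\tau^\eta\|g\|_Y^2\,\E\Gamma_\tau^2\big)}{\tau^{\alpha+1}} .
\end{equation}

\emph{Step 3: the cost.} We have $\|\Pi_\lambda g\|_\CM\le C\lambda^{\eta-\alpha}\|g\|_Y$ and $\|\Pi_{1/N}Dc[G]\|_\CM\le CN^{\alpha+1}\|G'\|$. Hence
\[
\|h\|_\CM\le C\tau^{-1}\lambda^{\eta-\alpha}\|g\|_Y+C\Theta N^{\alpha+1}\big(N\|U\|+\|U'\|+\chi\|\bar G'\|\big).
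\]
By the Cauchy--Schwarz inequality, \eqref{moll} and \eqref{decayU}, the quantity $\E(\int_0^\tau\|h\|_\CM^2dr)^{1/2}$ is at most the claimed bound. By \eqref{decayU}, $G_\tau=0$. We set $h=0$ after time $\tau$ and apply Lemma \ref{L4}(ii).
\end{proof}

\subsection{Summation of the errors in total variation}

The constants in Proposition \ref{grad} are random. We handle this by working on short time steps, whose errors simply add up.

\begin{lemme}\label{chain}
Let $\mu^1,\mu^2$ solve \eqref{lin}, possibly on different spaces, with drift processes $B^1,B^2$ and the same deterministic initial law. Let $0=t_0<\dots<t_n\le1$ and $e>0$. For $k<n$, write $\pi^i=(\mu^i_{t_0},\dots,\mu^i_{t_k})$.

Assume that for each $k<n$, each $t\in(t_k,t_{k+1}]$ and each test function $\phi(\pi,\mu)$ of $k+2$ measures, there are a reference drift $c$ and Borel functions $\Psi_s(\pi,\mu)$ such that $\int_{t_k}^t\|\Psi_s\|_\infty ds\le\frac12$ and
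\[
\int_{t_k}^t\E\Big|D_s(\mu^i_s)\big[\mu^i_s(B^i_s-c(s,\mu^i_s))\big]-\Psi_s(\pi^i,\mu^i_s)\Big|\,ds\le e\qquad(i=1,2),
\]
where $D_s$ is computed with $\phi(\pi^i,\cdot)$. Then the laws of $(\mu^i_{t_k})_{k\le n}$, $i=1,2$, differ by at most $4ne$ in total variation.
\end{lemme}

\begin{proof}
Fix $k$. Let $m^i$ be the law of $\pi^i$, and let $\rho^i\le1$ be the density of $m^1\wedge m^2$ with respect to $m^i$. Let $d_t$ be the total variation distance between the images of the measures $\rho^i(\pi^i)\P^i$ under $(\pi^i,\mu^i_t)$.

Multiply the formula of Lemma \ref{L4}(i), with $u=t_k$, by $\rho^i(\pi^i)$, take expectations and subtract. The terms $P_{t_k,t}\phi$ cancel. Test functions compute the total variation norm, so $d_t\le\frac12\sup_{t_k\le s\le t}d_s+2e$. Thus $d_{t_{k+1}}\le4e$. The two discarded measures have total mass $\tv{m^1-m^2}$, so the distance grows by at most $4e$ at each step.
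\end{proof}

\section{Well-posedness of the nonlinear equation}\label{S4}

By Corollary \ref{red}, it suffices to treat \eqref{fp}. We take $M=\sup|b|$.

\subsection{Uniqueness for an arbitrary initial law}

The density of a solution may be extremely small, and the noise cannot be inverted there. We add a small background mass, which changes a H\"older drift only slightly.

\begin{proof}[Proof (Theorem \ref{T1}, uniqueness part)]
Let $\gamma=(1+\alpha)/2<1$. Fix $\kappa<\delta(1-\gamma)/26$, small enough for Lemma \ref{L3}, and let $\eps$ be small. Put $R=\eps^{-1}$ in case (i) and $R=\eps^{-\kappa}$ in case (ii). Constants below do not depend on $\eps$.

\emph{Step 1: a modified process.} Let $\bar b=\one_{t>\eps^2}\one_{|x|\le R}\,b$. Given a solution $\mu$, let $\bar\mu$ solve the linear equation with drift process $\bar B_t=\bar b(t,\mu_t)$. Its initial law is $(1-\eps)\mu_0+\eps\omega$, where $\omega$ is the probability density proportional to $\jb x^{-4}$.

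In both cases $\P(|z_t|>R)\le C\eps^2$. Linearity and Lemma \ref{L1}(iii) give $\E\sup_t\tv{\mu_t-\bar\mu_t}\le C\eps$. Consequently
\begin{equation}\label{err}
\|\bar b(t,\cdot)\|_{L^2}\le C\eps^{-\kappa},\qquad
\big(\E\|\bar B_t-\bar b(t,\bar\mu_t)\|_{L^2}^2\big)^{1/2}\le C\eps^{\delta/2-\kappa}.
\end{equation}

\emph{Step 2: the gradient estimate at $\bar\mu_s$.} Take $c=0$ and $\eps^2<s<t$. Put
\[
\tau_1=\eps^\kappa s,\qquad \ell_1=\tfrac12\tau_1^{1/2+\kappa},\qquad \ell=\eps^\kappa\ell_1\ge\tfrac12\eps^{5\kappa}\sqrt s .
\]
Define a weight of scale $\ell$, depending only on $\bar\mu_s$, by
\[
w(x)^{-1/2}=\sup_{|y|\le R}\bar\mu_s(y)e^{-|x-y|/\ell}.
\]
Then $\|\bar\mu_sg\|_w\le\|g\|_{L^2}$ for $g$ supported in $[-R,R]$. Let $\hat\mu$ equal $\bar\mu$ up to time $s$ and evolve without drift afterwards. With $\tau=\min(\ell^2,t-s)$,
\[
\Theta=1+\sup\big\{\bar\mu_s(y)e^{-|x-y|/\ell}/\hat\mu_r(x):\ |y|\le R,\ x\in\R,\ s\le r\le s+\tau\big\}.
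\]
We claim that all moments of $\Theta$ are bounded uniformly in $\eps$ and $s$.

By linearity and Lemma \ref{L2}, $\hat\mu_r(x)\ge\eps\,\Xi^{-1}\jb x^{-5}$, where $\Xi\ge1$ has uniformly bounded moments. Apply Lemma \ref{L3} to $\hat\mu$ at scale $\tau_1\in[\eps^3,\eps^\kappa]$, with $n$ large, and work first on its good event.
\begin{itemize}
\item[-] If $|x-y|\le\ell_1$, the ratio is at most $C+C\tau_1^n\eps^{-1}R^5\Xi\le C\Xi$.
\item[-] If $|x-y|>\ell_1$, it is at most $C\tau_1^{-1/2}\eps^{-1}R^5\,\Xi\,\jb{x-y}^5e^{-|x-y|/\ell}\le C\Xi$, because $\ell_1/\ell=\eps^{-\kappa}$.
\end{itemize}
On the bad event, $\Theta\le1+C\eps^{-1}R^5\Xi\sup_{|y|\le R}\bar\mu_s(y)$. Lemma \ref{L3}, applied at all scales below $\eps^3$, bounds every $L^p$ norm of the last supremum by $C_p\eps^{-2}$. The bad event has probability $O(\eps^{\kappa n})$ with $n$ arbitrary, so the claim follows.

Put $K(s)=(t-s)^{-\gamma}+s^{-\gamma}$ and $\xi_s=\E[\Theta^2\mid\F_s]^{1/2}$. Proposition \ref{grad}(a) gives, for $g$ supported in $[-R,R]$,
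\begin{equation}\label{gradbar}
|D_s(\bar\mu_s)[\bar\mu_sg]|\le C\xi_s\,\eps^{-10\kappa}K(s)\|g\|_{L^2}.
\end{equation}

\emph{Step 3: conclusion.} Let $\mu^1,\mu^2$ be two solutions. We apply Lemma \ref{chain} to $\bar\mu^1,\bar\mu^2$, on a dyadic grid whose mesh $\Delta$ satisfies $\Delta^{1-\gamma}\asymp\eps^{13\kappa}$. Let $\Psi_s$ be $D_s(\mu)[\mu\,\bar b(s,\mu)]$ truncated at the level $\eps^{-12\kappa}K(s)$. For $s\le\eps^2$ all terms vanish.

The integral of $K$ over a step is at most $C\eps^{13\kappa}$, so $\int\|\Psi_s\|_\infty ds\le\frac12$. By \eqref{err} and \eqref{gradbar}, the truncation acts only when $C\xi_s>\eps^{-\kappa}$, so its error is smaller than any power of $\eps$. The error due to $\bar B_s-\bar b(s,\bar\mu_s)$ is $O(\eps^{\delta/2})$. The laws of $\bar\mu^1$ and $\bar\mu^2$ on the grid thus differ by at most $C\Delta^{-1}\eps^{\delta/2}$, which tends to $0$. Since $\bar\mu^i\to\mu^i$, the processes $\mu^1$ and $\mu^2$ have the same law at dyadic times, hence the same law.
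\end{proof}

\subsection{Uniqueness above the threshold}

Decreasing $\eta$ and $\delta$ if necessary, we may assume that $\eta<\theta_*$ and $\delta<1$. We may also assume that $\kappa\le1$. Let $w=\jb x^{2\kappa}e^{2V}$ and $H=L^2(e^Vdx)$. Then $\tv\nu\le\|\nu\|_H\le C\|\nu\|_w$, and by Lemma \ref{L2} every solution takes its values in $H$.

As in \cite{M1}, we approximate $b$ by drifts that are Lipschitz in $\mu$. Here the precision will depend on the time remaining.

\begin{lemme}\label{approx}
Let $\delta>0$ and $r>0$, and let $\Lambda$ be a finite measure on $[0,1]\times(H\cap\mathcal P_2(\R))$. There is a reference drift $c$, bounded in $Y$ by $\sup\|b\|_Y$, such that $\|Dc[G]\|_Y\le Cr^{\delta-1}\|G'\|_w$, and such that $\|b-c\|_Y\le Cr^\delta$ outside a set of arbitrarily small $\Lambda$-measure. The constant $C$ depends only on $b$ and $V$.
\end{lemme}

\begin{proof}
Choose an $H$-compact set $\mathcal K\subset\mathcal P_2(\R)$ carrying most of $\Lambda$, and a maximal $r$-separated subset $\mathcal S\subset\mathcal K$. Let $p$ be the orthogonal projection of $H$ onto the span of finitely many functions $e^{-V}\varphi$, $\varphi\in C^\infty_c$, chosen so that $\|\mu-p\mu\|_H\le r/4$ on $\mathcal K$. For each $t$, the map $p\mu\mapsto b(t,\mu)$ is $Cr^{\delta-1}$-Lipschitz from $p\mathcal S$ to $Y$.

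Since $\mathcal S$ is finite, outside a small set of times this map is within $r^\delta$ of one of finitely many such maps, which can be selected measurably in $t$. Extend each of these by Kirszbraun's theorem, project onto the convex hull of its values on $p\mathcal S$, and mollify on the finite-dimensional space $pH$. Composing with $p$ gives $c$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{T2}, uniqueness part)]
Let $\mu^1,\mu^2$ be two solutions, and take a grid of mesh $\Delta$. Fix $t$ and $\phi$ as in Lemma \ref{chain}.

If $\delta=0$, take $c=0$. If $\delta>0$, let $\Lambda=ds\otimes(\mathcal L(\mu^1_s)+\mathcal L(\mu^2_s))$ and fix a large integer $j_0$. For $2^{-j-1}<t-s\le2^{-j}$ with $j<j_0$, define $c(s,\cdot)$ by Lemma \ref{approx} with
\[
r=2^{-j(1+\eta)/(2(1-\delta))}.
\]
For $t-s\le2^{-j_0}$, take $c=0$.

The Lipschitz constant $Cr^{\delta-1}$ is of order $(t-s)^{-(1+\eta)/2}$, so Proposition \ref{grad}(b) applies with $\tau=(t-s)/2$. It gives
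\begin{equation}\label{gradreg}
|D_s(\mu^i_s)[\mu^i_sg]|\le\xi^i_s\,(t-s)^{-(1+\alpha-\eta)/2}\|g\|_Y .
\end{equation}
The moments of $\xi^i_s$ are bounded uniformly in $s,t,c,\phi$. Indeed, Lemma \ref{L2} applies to the process that follows $\mu^i$ up to time $s$ and the reference equation afterwards.

Take $g=b-c$. Outside the exceptional sets of Lemma \ref{approx} and the last time interval, we have $\|g\|_Y\le Cr^\delta$. The right-hand side of \eqref{gradreg} is then at most $C\xi_s^i(t-s)^{-\gamma}$, with
\[
\gamma=\frac{1+\alpha-\eta}2-\frac{\delta(1+\eta)}{2(1-\delta)}=1-\frac12\Big(\frac{1+\eta}{1-\delta}-\alpha\Big)<1 .
\]
This is where the condition $\eta>\alpha(1-\delta)-1$ is used. Increasing $\gamma$ if necessary, we assume $\gamma>0$.

On the last interval the reference equation is linear, so $|D_s(\mu^i_s)[\mu^i_sg]|\le C_\phi\|\mu^i_s\|_{w_0}$. Its contribution to the error in Lemma \ref{chain} tends to $0$ as $j_0\to\infty$. For fixed $j_0$, the contribution of the exceptional sets is arbitrarily small, by \eqref{gradreg}.

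Let $\Psi_s$ be $D_s(\mu)[\mu(b-c)(s,\mu)]$ truncated at the level $\frac{1-\gamma}2\Delta^{\gamma-1}(t-s)^{-\gamma}$. Then $\int\|\Psi_s\|_\infty ds\le\frac12$. Since $\xi^i_s$ has moments of all orders, the hypothesis of Lemma \ref{chain} holds with $e=C\Delta^2$. The laws of $\mu^1$ and $\mu^2$ on the grid thus differ by $O(\Delta)$, and we let $\Delta\to0$ along dyadic grids.
\end{proof}

\subsection{Existence of a weak solution}

\begin{proof}[Proof (Theorems \ref{T1} and \ref{T2}, existence part)]
Let $b^n=\Pi_{1/n}b$. In case (ii) of Theorem \ref{T1}, first multiply $b$ by $\one_{|x|\le n}$. Each $b^n$ is bounded in $\CM$, so Girsanov's theorem gives a weak solution $(\mu^n,W^n)$ with drift $b^n$.

The drifts are bounded by $M$, so these processes are tight, with bounded second moments. By Skorokhod's theorem, we may assume that a subsequence converges almost surely to some $(\mu,W)$. For $t>0$, Lemma \ref{L3} at dyadic scales and the Kolmogorov--Riesz criterion show that $(\mu^n_t)_n$ is tight in $L^1$. Hence $\tv{\mu^n_t-\mu_t}\to0$ in probability. To pass to the limit in the weak form of \eqref{fp}, it remains to show that
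\begin{equation}\label{conv}
b(t,\mu^n_t)\to b(t,\mu_t)\quad\text{in }L^2_{\rm loc},\text{ in probability}.
\end{equation}
This is clear when $\delta>0$. When $\delta=0$, it follows from Lusin's theorem once we know that the laws of $\mu^n_t$ form a Cauchy sequence in total variation.

To prove this, take $c=0$, $0<\vartheta<\theta_*$ and $g^n=(b^n-b)(s,\mu^n_s)$. Then $\|g^n\|_Y\le C$ and $\|\jb x^{2\kappa}g^n\|_{H^{-\vartheta}}\le Cn^{-\vartheta}$. Let $G_r=J_{s,r}(\mu^n_sg^n)$ and $s'=(s+t)/2$, and replace $w$ by an equivalent smooth weight. We apply \eqref{kry} to $\sqrt w\,G$, with $p=2$ and exponent $-\vartheta$. Together with \eqref{energy}, this gives
\[
\E[\|G_{s'}\|_w^2\mid\F_s]\le\frac C{t-s}\int_s^{s'}\E[\|G_r\|_w^2\mid\F_s]\,dr\le\frac C{t-s}\|\sqrt w\,\mu^n_sg^n\|^2_{H^{-\vartheta}} .
\]
By Lemma \ref{L2}, the multiplier $\sqrt w\jb x^{-2\kappa}\mu^n_s$ is H\"older of an order larger than $\vartheta$, with a norm that has all moments. Proposition \ref{grad}(a), applied at time $s'$, and \eqref{gradreg} now yield
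\[
\E|D_s(\mu^n_s)[\mu^n_sg^n]|\le C\min\big((t-s)^{-\gamma},\ n^{-\vartheta}(t-s)^{-1-\alpha/2}\big).
\]
The integral of this bound in $s$ tends to $0$, uniformly in $t$ and $\phi$. The uniqueness proof therefore applies to $\mu^n$ and $\mu^{n'}$, with $e=C\Delta^2+o(1)$ as $n,n'\to\infty$. We take a grid containing the given time and let $\Delta\to0$. This proves the Cauchy property, and hence \eqref{conv}.
\end{proof}

\section{Failure of uniqueness below the threshold}\label{S5}

We construct a cascade in which each frequency, once excited, switches on the drift at the next lower frequency.

\begin{proof}[Proof (Theorem \ref{T3})]
Choose $\gamma<\alpha$ and $\sigma>0$ with $\gamma(1-\delta)>1+\eta+2\sigma$. For $n\ge1$, set
\[
k_n=2^n,\quad t_n=k_n^{-2-2\sigma},\quad I_n=(t_{n+1},t_n],\quad s_n=k_n^{-\gamma},\quad \eps_n=\frac{s_n}{k_nt_n}\le1 .
\]
Let $\chi\ge0$ be a non-zero Schwartz function whose Fourier transform is supported in $[-1,1]$. Define $B_t(x)=-\eps_n\chi(x)\sin(k_nx)$ for $t\in I_n$, and $B_t=0$ for $t>t_1$. For $\iota\in\{0,1\}$, let $\mu$ solve the linear equation with drift $\iota B$. Its Fourier transform $X_t(k)=\int e^{ikx}\mu_t(dx)$ satisfies, for $t\in I_n$,
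\begin{equation}\label{four}
dX(k)=-ak^2X(k)\,dt+\frac{\iota k\eps_n}2\big(\widehat{\chi\mu}(k-k_n)-\widehat{\chi\mu}(k+k_n)\big)dt+dM(k).
\end{equation}
Here $M(k)$ is a martingale with $d\E|M(k)|^2=k^2(f^2*m_t)(k)\,dt$, where $m_t(k)=\E|X_t(k)|^2$.

\emph{Step 1: decay of the spectrum.} Let $\gamma'=\gamma-\sigma/2\in(\frac12,\alpha)$. We claim that $m_t(k)\le C\jb k^{-2\gamma'}$.

Let $v(k)=(1+|k|/K)^{-2\gamma'}$. For $K$ large, $f^2*v\le(q+\frac14)v$. To see this, split the integral of $f^2(l)v(k-l)$ at $|l|=L$ and at $|l|=\frac12\max(K,|k|)$. Relative to $v(k)$, the three parts are at most $q(1+L/K)^{2\gamma'}$, $CL^{1-2\alpha}$ and $CK^{1-2\alpha}$. Take $L$ large, then $K$ large. The inequality persists for $v_\eps=v+\eps$, $0<\eps\le1$.

Let $A_t=\sup_{s\le t,\,k}m_s(k)/v_\eps(k)$, which is finite. For $t\in I_n$, consider the contribution of the drift $\iota B$ to $\partial_tm_t(k)$. If $|k|\le4k_n$, it is at most $Ck_n^{1+\gamma'}\eps_nA_tv_\eps(k)$. Otherwise it is at most $\frac12k^2m_t(k)+CA_tv_\eps(k)$. Since $2a=1+q$,
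\[
\partial_tm\le-(q+\tfrac12)k^2m+(q+\tfrac14)k^2A_tv_\eps+\lambda_tA_tv_\eps,\qquad
\int_0^1\lambda_t\,dt\le C+C\sum_nk_n^{\gamma'-\gamma}<\infty .
\]
Integrating, we get $A_t\le A_0+\frac{q+1/4}{q+1/2}A_t+\int_0^t\lambda_sA_s\,ds$. The function $m_0$ decays exponentially, so $A_0$ is bounded uniformly in $\eps$. Gronwall's lemma and the limit $\eps\to0$ prove the claim.

\emph{Step 2: the signal.} Integrate \eqref{four} at $k=k_n$ up to a time $t\in I_{n-1}$. The term $\widehat{\chi\mu}(0)$ occurs on $I_n$ and contributes
\[
\frac{\iota k_n\eps_n}2\int_{I_n}\jb{\mu_s,\chi}\,ds=\iota s_n(c_0+o(1)),\qquad c_0=\tfrac12(1-2^{-2-2\sigma})\jb{\mu_0,\chi}>0 .
\]
By Step 1, the suprema over $t$ of the other terms have the following sizes in $L^1(\Omega)$:
\begin{itemize}
\item[-] the damping term is $O(k_n^{-2\sigma-\gamma'})$;
\item[-] the martingale is $O(k_n^{-\sigma-\gamma'})$;
\item[-] the remaining drift terms involve frequencies of size at least $k_n/4$, and are $O(s_nk_n^{-\gamma'})$;
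\item[-] $X_0(k_n)$ is exponentially small.
\end{itemize}
All of these are $O(s_nk_n^{-\sigma/2})$. By the Borel--Cantelli lemma,
\begin{equation}\label{signal}
\sup_{t\in I_{n-1}}|X_t(k_n)/s_n-\iota c_0|\to0\quad\text{almost surely}.
\end{equation}

\emph{Step 3: the drift.} Let $\psi:\R\to[0,1]$ be Lipschitz, equal to $0$ below $c_0/3$ and to $1$ above $2c_0/3$. Define
\[
b(t,x,\mu)=B_t(x)\,\psi\Big(s_{n+1}^{-1}\int\cos(k_{n+1}y)\,\mu(dy)\Big)\qquad(t\in I_n),
\]
and $b=0$ for $t>t_1$. On $I_n$, its norm and its $\delta$-H\"older constant in $Y$ are at most
\[
C\eps_nk_n^\eta s_{n+1}^{-\delta}\le Ck_n^{1+2\sigma+\eta-\gamma(1-\delta)}\le C .
\]
So $b$ is of class $(\eta,\delta)$.

By \eqref{signal}, the process $h_t=b(t,\mu_t)-\iota B_t$ vanishes before a positive stopping time $\varsigma$. After $\varsigma$, its norm in $\CM$ is bounded by a finite function of $\varsigma$. Novikov's criterion, applied conditionally on $\F_\varsigma$, shows that the stochastic exponential of $\int\jb{h,dW}_\CM$ is a probability density. Under the new, equivalent probability, $\mu$ is a weak solution of \eqref{fp} with drift $b$, and \eqref{signal} still holds. The choices $\iota=0$ and $\iota=1$ therefore give mutually singular laws. Lemma \ref{L1}(ii) provides the corresponding solutions of \eqref{mv}.
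\end{proof}

\begin{rem}\label{decay}
For $\delta=0$, the decay assumption in Theorem \ref{T2} cannot be dropped, whatever the value of $\alpha$. Let $\mu_0=\frac12e^{-|x|}dx$, and let $\mu$ solve the linear equation with the constant drift $\iota\in\{0,1\}$. Put $\varphi_n(x)=n^{-1}e^x\chi(x/n)$, where now $\chi\in C_c^\infty((1,2))$ has integral $1$.

Lemma \ref{L2}, applied after a translation, bounds $\E(e^x\mu_t(x))^2$ uniformly in $x>0$. Hence
\[
d\jb{\mu_t,\varphi_n}=\big((a+\iota)\jb{\mu_t,\varphi_n}+O_{L^2}(1/n)\big)dt+dM^n,\qquad
\E|M^n_1|^2\le\frac C{n^2}\iint_{[n,2n]^2}|Q(x-y)|\,dx\,dy .
\]
The last bound tends to $0$, since $Q$ vanishes at infinity. Along a subsequence $(n_j)$, for both values of $\iota$, we get $\jb{\mu_t,\varphi_{n_j}}\to\frac12e^{(a+\iota)t}$ almost surely and uniformly in $t$. Both processes therefore solve \eqref{fp} with the bounded Borel drift
\[
b(t,x,\mu)=\one\big\{\liminf\nolimits_j\jb{\mu,\varphi_{n_j}}>\tfrac12e^{at}\big\}.
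\]
\end{rem}

\end{document}
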